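\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\lam}{\lambda}

\begin{document}
\baselineskip=16pt

\title[Generating abelian groups digit by digit]
  {Generating abelian groups digit by digit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The positive diameter of a finite abelian group $G$ with respect to a
generating set $A$ is the number of summands from $A$ needed, in the worst
case, to represent an element of $G$. Klopsch and Lev found its largest
possible value and described all sets $A$ for which this value occurs.

We give a short, self-contained proof of their result, in which the bound
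and the classification come from the same construction. Every generating set
gives rise to a positional numeral system for $G$. If the set is extremal,
then complementing digits shows that all expansions in this system are
shortest possible, and the structure of the set follows by the box principle.
\end{abstract}

\maketitle


\section{Introduction}\label{s:intro}

Let $A$ be a subset of a finite abelian group $G$, written additively, and put
$A_0:=A\cup\{0\}$. The \emph{length} $l_A^+(g)$ of an element $g\in G$ is the
least number of terms in a sum of elements of $A$ that equals $g$. Terms may
be repeated, the empty sum is $0$, and $l_A^+(g)=\infty$ if no such sum exists.
Concatenating sums gives
$$
  l_A^+(g+h)\le l_A^+(g)+l_A^+(h).
$$
The \emph{positive diameter} of $G$ with respect to $A$, and the
\emph{absolute positive diameter} of $G$, are
\begin{align*}
  \diam_A^+(G) &:= \max\{l_A^+(g)\colon g\in G\}, \\
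  \diam^+(G)   &:= \max\{\diam_A^+(G)\colon \langle A\rangle=G\}.
\end{align*}
The former is finite precisely when $A$ generates $G$, and it is then the
diameter of the corresponding Cayley digraph.

We are concerned with the following problem.
\begin{itemize}
\item[\textbf{P.}] Compute $\diam^+(G)$, and find every set $A$ for which
  $\diam_A^+(G)$ takes this value.
\end{itemize}
It was solved by Klopsch and Lev \cite[Theorems~2.1 and~2.2]{b:kl2}, who had
earlier treated the analogue in which subtraction is allowed \cite{b:kl1}.
Our purpose is to give a simpler proof of their complete solution. (The paper
\cite{b:kl2} also estimates the cardinality of generating sets of given
diameter; that separate question is not considered here.)

In \cite{b:kl2} the value of $\diam^+(G)$ comes from a brief induction, passing
from $G$ to its subgroup of $p$-fold multiples for a suitable prime $p$. Most
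of the work lies in the classification. There one first shows that an
extremal set has an element of maximal order, and splits off the cyclic
subgroup generated by it. The induction hypothesis is applied to three
different subgroups, and the last generator is handled by an analysis of
congruences.

Andr\'as, Cziszter, Domokos, and Sz\"oll\H{o}si \cite[Theorem~3.2]{b:acds}
obtained the value of $\diam^+(G)$ in another way, from an inequality of
Grynkiewicz, Marchan, and Ordaz \cite[Lemma~4.1]{b:gmo} comparing the
invariants of a group with those of a subgroup and the quotient. Their theorem
does not describe the extremal sets, and we know of no proof of the
classification other than the original one. For a recent application of the
formula to invariant theory, see Huang \cite{b:h}.

Several of our ingredients go back to \cite{b:kl2}. The expansion in
Section~\ref{s:digits} is what one gets by unwinding the induction for the
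upper bound, so for that bound alone our argument is theirs in a different
form. The fact that parts of a shortest sum are again shortest is used for
\cite[(4.1)]{b:kl2}, and the easy direction of the classification is proved
below by the same exchange of summands as there. What is new is the hard
direction. We apply the fact about shortest sums directly to the digit
expansion, before anything is known about $A$. This shows that $A$ has few
distinct multiples, and the box principle does the rest. No induction on the
group, element of maximal order, complement, or congruence is needed.


\section{Summary of Results}\label{s:summary}

\subsection{The Absolute Diameter}

From now on $G$ is of \emph{type} $(m_1,\dots,m_r)$, meaning that
$G\cong\Z_{m_1}\oplus\dots\oplus\Z_{m_r}$ with $1<m_1\mid\dots\mid m_r$. We
leave aside the trivial group, for which there is nothing to prove, and set
$$
  D:=\sum_{i=1}^r(m_i-1).
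$$
Elements $e_1,\dots,e_r$ of orders $m_1,\dots,m_r$, respectively, form a
\emph{standard generating set} if
$G=\langle e_1\rangle\oplus\dots\oplus\langle e_r\rangle$.

\begin{theorem}[Klopsch and Lev]\label{t:value}
We have $\diam^+(G)=D$.
\end{theorem}

In the next theorem, conditions (i) and (ii) and the final assertion are those
of \cite{b:kl2}. We have added the counting condition (iii), through which our
proof passes. For a positive integer $q$ and $S\subseteq G$, we write
$q\ast S:=\{qs\colon s\in S\}$.

\begin{theorem}[Klopsch and Lev]\label{t:structure}
For $A\subseteq G$, each of the following conditions implies the other two:
\begin{itemize}
\item[(i)] $\diam_A^+(G)=\diam^+(G)$;
\item[(ii)] $A_0=\{0,a_1,\dots,a_r\}$, where, for some standard generating set
  $\{e_1,\dots,e_r\}$, every $a_i$ is equal either to $e_i$ or to
  $e_i+a_{\sigma(i)}$ with $i<\sigma(i)\le r$;
\item[(iii)] $A$ generates $G$, $|A_0|=r+1$, and $|m_i\ast A_0|\le r+1-i$ for
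  all $i\in[1,r]$.
\end{itemize}
In the situation of {\rm(ii)}, the sums $\sum_{i=1}^r\lam_ia_i$ with
$\lam_i\in[0,m_i-1]$ run through $G$ without repetition, and such a sum has
length $\sum_{i=1}^r\lam_i$.
\end{theorem}

\subsection{Organization and Notation}

Section~\ref{s:digits} contains the only lemma we need, and the two theorems
are deduced from it in Section~\ref{s:proofs}. We write $\N_0$ for the set of
non-negative integers, $\Z_m$ for $\Z/m\Z$, and $[x,y]$ for the set of integers
from $x$ to $y$ inclusive.


\section{Digit Expansions}\label{s:digits}

We bound the length by a \emph{weight} $w$ that can be read off from digits.

\begin{lemma}\label{l:digits}
Let $A$ generate $G$. Then there are a function $w\colon G\to\N_0$, vanishing
only at $0$, and an element $z\in G$ such that
\begin{itemize}
\item[(a)] $l_A^+(g)\le w(g)$ for all $g\in G$;
\item[(b)] $w(g)+w(z-g)=D$ for all $g\in G$;
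\item[(c)] for $q\in\{1,m_1,\dots,m_r\}$, at most $|\{k\colon m_k>q\}|$
  non-zero elements $g\in q\ast G$ satisfy $w(g)\le q$.
\end{itemize}
\end{lemma}

\begin{proof}
Refine $1\mid m_1\mid\dots\mid m_r$ to a chain
$1=q_0\mid q_1\mid\dots\mid q_t=m_r$ that contains every $m_i$ and has prime
ratios $p_j:=q_{j+1}/q_j$. With $G_j:=q_j\ast G$ we get
$$
  G=G_0\ge G_1\ge\dots\ge G_t=\{0\}.
$$
Let $j\in[0,t-1]$. Each $m_k$ either divides $q_j$ or is a multiple of
$q_{j+1}$. Hence $G_j/G_{j+1}$ is a vector space over $\Z_{p_j}$ of dimension
$r_j:=|\{k\colon m_k>q_j\}|$. It is spanned by the image of $q_j\ast A$, so we
can choose $r_j$ elements of $q_j\ast A$ whose images form a basis. Call this
set of elements $C_j$; the sets $C_j\subseteq G_j\setminus G_{j+1}$ are
pairwise disjoint.

Reducing modulo $G_1,G_2,\dots,G_t$ in turn, we see that every $g\in G$ has a
unique expansion
$$
  g=\sum_{j=0}^{t-1}\sum_{c\in C_j}x_c\,c
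  \qquad\text{with digits $x_c\in[0,p_j-1]$ for $c\in C_j$},
$$
and that the expansion of an element of $G_j$ involves only
$C_j,\dots,C_{t-1}$. Define
$$
  w(g):=\sum_{j=0}^{t-1}\sum_{c\in C_j}x_c\,q_j,
$$
and let $z$ be the element all of whose digits are as large as possible.

Each $c\in C_j$ is a sum of $q_j$ elements of $A$, which gives (a). The digits
of $z-g$ are the numbers $p_j-1-x_c$, whence
$$
  w(g)+w(z-g)=\sum_{j=0}^{t-1}r_j(q_{j+1}-q_j)
   =\sum_{k=1}^r\ \sum_{j\colon q_j<m_k}(q_{j+1}-q_j)=D.
$$
This is (b). Finally, the weight of an element of $G_j$ is made up of terms
taken from $q_j<q_{j+1}<\dotsb$, so a non-zero element of $G_j$ of weight at
most $q_j$ must belong to $C_j$. Together with $G_t=\{0\}$, this gives~(c).
\end{proof}


\section{The absolute diameter: proofs of Theorems~\ref{t:value}
  and~\ref{t:structure}}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:value}]
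If $A$ generates $G$, then $l_A^+(g)\le w(g)\le D$ for all $g\in G$, by
Lemma~\ref{l:digits}\,(a) and~(b). On the other hand, with respect to a
standard generating set, every representation of $\sum_{i=1}^r(m_i-1)e_i$ uses
each $e_i$ at least $m_i-1$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:structure}]
\emph{Condition {\rm(ii)} implies the final assertion and {\rm(i)}.}
The set $A$ generates $G$, since $\langle A\rangle$ contains every $e_i$. Given
$g\in G$, choose among its shortest representations $g=\sum_i\lam_ia_i$, with
$\lam_i\in\N_0$, one that maximizes $\sum_i i\lam_i$. Since $m_ie_i=0$, the
element $m_ia_i$ equals $0$ or $m_ia_{\sigma(i)}$. If we had $\lam_i\ge m_i$, we
could therefore either delete $m_i$ copies of $a_i$ or replace them by $m_i$
copies of $a_{\sigma(i)}$, and both contradict our choice. Thus every element
of $G$ has a shortest representation with $\lam_i\in[0,m_i-1]$ for all $i$. As
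there are only $|G|$ such tuples, each element arises from exactly one of them.
This is the final assertion. It shows that $\diam_A^+(G)=D$, which is (i) by
Theorem~\ref{t:value}.

\smallskip\noindent
\emph{Condition {\rm(i)} implies {\rm(iii)}.}
Having finite diameter, $A$ generates $G$; take $w$ and $z$ from
Lemma~\ref{l:digits}. By (a) and (b), every $g\ne z$ satisfies
$l_A^+(g)\le w(g)<D$. Since some element has length $D$, it must be $z$.
Consequently, for every $g\in G$,
$$
  D=l_A^+(z)\le l_A^+(g)+l_A^+(z-g)\le w(g)+w(z-g)=D,
$$
and therefore
\begin{equation}\label{e:tight}
  w(g)=l_A^+(g).
\end{equation}
In particular, $w(qa)\le q$ for all $a\in A$ and all positive integers $q$. Now
(c) yields
$$
  |q\ast A_0|\le 1+|\{k\colon m_k>q\}|
  \qquad\text{for } q\in\{1,m_1,\dots,m_r\}.
$$
For $q=m_i$ the right-hand side is at most $r+1-i$. For $q=1$ we get
$|A_0|\le r+1$, with equality because $G$ cannot be generated by fewer than $r$
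elements.

\smallskip\noindent
\emph{Condition {\rm(iii)} implies {\rm(ii)}.}
We number the non-zero elements of $A_0$ one at a time. Let $i\in[1,r]$, and
suppose that $a_1,\dots,a_{i-1}$ have been chosen. The remaining $r+2-i$
elements of $A_0$, including $0$, have at most $r+1-i$ distinct $m_i$-fold
multiples. By the box principle, two of these elements have the same multiple.
Call them $a_i$ and $b_i$, with $a_i\ne0$, and put $e_i:=a_i-b_i$, so that
$m_ie_i=0$.

After $r$ steps we have $A_0=\{0,a_1,\dots,a_r\}$, and each $b_i$ is either $0$
or $a_{\sigma(i)}$ with $\sigma(i)>i$. It follows that $a_r,a_{r-1},\dots,a_1$
all lie in $\langle e_1,\dots,e_r\rangle$, so this subgroup is $G$. Hence
$(x_1,\dots,x_r)\mapsto\sum_ix_ie_i$ is a well-defined homomorphism from
$\Z_{m_1}\oplus\dots\oplus\Z_{m_r}$ onto $G$. The two groups have the same
order, so it is an isomorphism, and $\{e_1,\dots,e_r\}$ is a standard
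generating set.
\end{proof}

\begin{remark}
The argument shows slightly more than Theorem~\ref{t:value}. Once the chain
$q_0,\dots,q_t$ is fixed, the number of elements of any given weight does not
depend on the generating set $A$. For a standard generating set $B$, weight and
length agree by \eqref{e:tight}. Lemma~\ref{l:digits}\,(a) thus gives
$$
  |\{g\in G\colon l_A^+(g)\le\rho\}|\ge|\{g\in G\colon l_B^+(g)\le\rho\}|
  \qquad\text{for all }\rho\in\N_0.
$$
In other words, a standard generating set is the slowest at every step, and not
only the last to finish.
\end{remark}


\end{document}
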